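\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf 1}
\newcommand{\ceff}{c_{\mathrm{eff}}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\RR}{\mathbb R}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\Alt}{Alt}

\title[A short proof of moving particle rigidity]{A short proof of rigidity in the moving particle lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Moving particle lemma, interchange process, exclusion process, Dirichlet's principle, Specht modules.}
\subjclass[2020]{05C50, 20C30, 60J45, 60K35}

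\begin{document}

\begin{abstract}
Fix two terminals in a finite connected weighted graph. Chen recently found all vectors that attain equality in the moving particle lemma for the interchange and exclusion processes. We give a short proof of the whole classification. An identity in the group algebra of $\fS_3$ yields both the inequality and the absence of equality in representations with three or more rows, without the octopus inequality. Commuting two disjoint transpositions then shows that the terminal difference of an equality vector is fixed by an explicit Young subgroup. Conversely, in each particle sector, every function fixed by this subgroup is the terminal difference of an equality vector given in closed form. All degrees are treated at once.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

Consider a connected weighted graph $G=(V,c)$ with $n$ vertices, in which a pair $\{u,v\}$ has conductance $c_{uv}\ge0$ and counts as an edge if $c_{uv}>0$. Choose terminals $x\ne y$ and put $W:=V\setminus\{x,y\}$. The \emph{harmonic voltage} $p:V\to[0,1]$ is determined by
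\begin{equation}\label{eq:harmonic}
 p_x=0,\qquad p_y=1,\qquad \sum_{v\ne u}c_{uv}(p_u-p_v)=0\quad(u\in W).
\end{equation}
Its energy $\ceff:=\sum_{\{u,v\}}c_{uv}(p_u-p_v)^2$ is the \emph{effective conductance}. By Dirichlet's principle, for $\phi:V\to\RR$,
\begin{equation}\label{eq:dirichlet}
 \sum_{\{u,v\}}c_{uv}[\phi(u)-\phi(v)]^2\ge\ceff\,[\phi(x)-\phi(y)]^2,
\end{equation}
with equality if and only if $\phi=\phi(x)(1-p)+\phi(y)p$.

Let $\tau_{uv}\in\fS_V$ be the transposition of $u$ and $v$. On any finite-dimensional real orthogonal representation of $\fS_V$, define
\[
 Q_{uv}:=I-\tau_{uv},\qquad \cK:=\sum_{\{u,v\}}c_{uv}Q_{uv}-\ceff\,Q_{xy}.
\]
We write $\cK^{\mathrm{IP}}$ for this operator on the regular representation, which describes the interchange process. We write $\cK^{(r)}$ for it on functions on $\Omega_r:=\binom Vr$, which describe exclusion with $r$ particles.

The \emph{moving particle lemma} of Chen \cite{ChenMPL} is the inequality $\cK\ge0$. It was deduced from the octopus inequality of Caputo, Liggett, and Richthammer \cite{CLR}, other proofs of which appear in \cite{Cesi,ZhuOctopus}. As reported in \cite[\S1]{Chen}, Zhu showed by means of a linear observable that the constant $\ceff$ is sharp. Chen \cite{Chen} then determined $\ker\cK$ completely, and his is the only proof of that classification known to us. The purpose of this paper is to give a simpler one.

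Apart from \eqref{eq:dirichlet}, we use only the following textbook facts, which are needed to state the classification.
\begin{enumerate}[label=\textup{(R\arabic*)},wide]
\item\label{R1} The Specht modules $S^\lambda$, $\lambda\vdash n$, are the irreducible representations of $\fS_V$, the trivial one being $S^{(n)}$. The regular representation is the orthogonal sum of the spaces $S^\lambda\otimes\RR^{d_\lambda}$, where $d_\lambda:=\dim S^\lambda$. Each $S^\lambda$ is spanned by the polytabloids $e_t$, and $\sigma e_t=\operatorname{sgn}(\sigma)e_t$ if $\sigma$ preserves the columns of the tableau $t$. See \cite[\S\S1.10, 2.3, 2.4]{Sagan}.

\item\label{R2} For functions $g$ on the $j$-subsets of an $m$-set $E$, define the equivariant down and up maps
\[
 (Dg)(T):=\sum_{z\in E\setminus T}g(T\cup\{z\})\quad(|T|=j-1),\qquad
 (U_{j\to r}g)(\eta):=\sum_{T\subseteq\eta,\,|T|=j}g(T)\quad(|\eta|=r).
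\]
Put $\cH_0(E):=\RR$, and $\cH_j(E):=\ker D\subseteq\RR^{\binom Ej}$ for $1\le j\le\frac m2$. Then $\cH_j(E)\cong S^{(m-j,j)}$ has dimension $\binom mj-\binom m{j-1}$, and
\begin{equation}\label{eq:young}
 \RR^{\binom Er}=\bigoplus_{j=0}^{\min(r,m-r)}U_{j\to r}\cH_j(E).
\end{equation}
The sum is orthogonal, and each $U_{j\to r}$ in it is injective on $\cH_j(E)$. This is Young's rule for two rows; see \cite[\S6.1]{CST} and \cite[\S2.11]{Sagan}.
\end{enumerate}
The equality kernel of degree $k$ is $\cE_k:=\cH_k(V)\cap\ker\cK^{(k)}$, for $0\le k\le\frac n2$. In particular, $\cE_0=\RR$.

\subsection{Summary of the main results}

Let $W_1,\dots,W_q$ be the components of the induced graph $G[W]$. We distinguish three cases and attach a group $\Gamma\le\fS_W$ to each.
\begin{enumerate}[label=\textup{(\alph*)},wide]
\item In the \emph{midpoint case}, $p\equiv\frac12$ on $W$. Put $\Gamma:=\fS_{W_1}\times\dots\times\fS_{W_q}$.
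\item In the \emph{complementary case}, $W=A\sqcup B$ with $A,B$ nonempty and joined by no edge, $p\equiv a$ on $A$, and $p\equiv1-a$ on $B$, where $0\le a<\frac12$. Put $\Gamma:=\fS_A\times\fS_B$.
\item In the \emph{generic case}, neither (a) nor (b) holds. Put $\Gamma:=\fS_W$.
\end{enumerate}
In \cite{Chen} the first two cases are also phrased through the terminal balance condition $\rho c_{xu}=(1-\rho)c_{yu}$ for all $u\in W_i$. This says that the constant $\rho$ solves \eqref{eq:harmonic} on $W_i$, so it is equivalent to $p\equiv\rho$ there.

Let $\beta_s$ be the number of $\Gamma$-orbits on $\binom Ws$, with $\beta_{-1}:=0$, and let a superscript $\Gamma$ denote invariant vectors. Theorem~\ref{thm:two-row} shows that $\cK$ has trivial kernel on $S^\lambda$ when $\lambda$ has at least three rows. Theorems~\ref{thm:sector} and~\ref{thm:degree} give explicit isomorphisms
\[
 \ker\cK^{(r)}/\RR\one\cong\bigl(\RR^{\binom W{r-1}}\bigr)^\Gamma\quad(1\le r\le n-1),
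 \qquad
 \cE_k\cong\cH_{k-1}(W)^\Gamma\quad(1\le k\le\tfrac n2).
\]
Theorem~\ref{thm:complete} assembles the full kernels. It shows that equality occurs beyond degree one exactly in the midpoint case with $q\ge2$ and in the complementary case, and that it then occurs in degree two. These statements contain the main results of \cite{Chen}, namely Theorems 2.3, 5.6, 6.8, 7.5, 8.4, 8.6 and 8.8 there.

Several of our ingredients come from Chen's treatment of the exclusion process, and we reprove each of them. They are the transposition pseudometric and its combination with Dirichlet's principle \cite[\S3]{Chen}, the consistency identity \cite[Lemma~4.2(v)]{Chen}, the argument along an edge in \cite[Lemma~6.3]{Chen}, and the midpoint vectors with their orbit count \cite[Theorem~8.2]{Chen}.

The simplification comes from three changes. First, we work with the pseudometric in an arbitrary representation, where its triangle inequality has a remainder term that detects a third row. This replaces the octopus inequality, the induction by network reduction, and the Jucys--Murphy computation of \cite[\S2]{Chen}. Second, we read the consistency identity as a symmetry, and this alone forces the voltage patterns in (a) and (b). We therefore need no master identity, no determinants, no separate analysis of degree two, and no degree lowering \cite[\S\S4--6]{Chen}. Third, a two-term formula gives all equality vectors in the complementary case, in place of the reconstruction from interface data.

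Section~\ref{sec:criterion} proves the inequality and its equality criterion. Section~\ref{sec:rigidity} derives the two rigidity statements. Section~\ref{sec:sector} finds the kernel in each particle sector, and Section~\ref{sec:degree} splits it by degree.

\section{Equality criterion in an arbitrary representation}\label{sec:criterion}

In this section and the next, $f$ is a vector in an orthogonal representation of $\fS_V$. Set $\delta_f(u,v):=\|Q_{uv}f\|$ for $u\ne v$, and $\delta_f(u,u):=0$. Note that $\delta_f(u,v)^2=2\langle f,Q_{uv}f\rangle$. For distinct $u,v,w$, define the self-adjoint operator
\[
 \Alt_{uvw}:=\sum_{\sigma\in\fS_{\{u,v,w\}}}\operatorname{sgn}(\sigma)\,\sigma .
\]

\begin{lemma}[Triangle inequality and its equality case]\label{lem:triangle}
The function $\delta_f$ is a pseudometric on $V$. If $u,v,w$ are distinct, and $\delta_f(u,w)=t\,\delta_f(u,v)$ and $\delta_f(v,w)=(1-t)\,\delta_f(u,v)$ for some $t\in[0,1]$, then
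\[
 \Alt_{uvw}f=0,\qquad Q_{uw}f=t\,\tau_{vw}Q_{uv}f,\qquad Q_{vw}f=(1-t)\,\tau_{uw}Q_{uv}f.
\]
\end{lemma}

\begin{proof}
Write $\Alt=\Alt_{uvw}$. The two $3$-cycles on $\{u,v,w\}$ are $\tau_{vw}\tau_{uw}$ and $\tau_{uw}\tau_{vw}$, so
\begin{equation}\label{eq:S3}
 Q_{uv}-\Alt=\tau_{vw}Q_{uw}+\tau_{uw}Q_{vw}.
\end{equation}
From $\Alt Q_{uv}=2\Alt$ and $\Alt^2=6\Alt$ we get $\langle Q_{uv}f,\Alt f\rangle=\frac13\|\Alt f\|^2$. Applying \eqref{eq:S3} to $f$ and taking squared norms therefore gives
\[
 \delta_f(u,v)^2+\tfrac13\|\Alt f\|^2
 =\|\tau_{vw}Q_{uw}f+\tau_{uw}Q_{vw}f\|^2
 \le\bigl(\delta_f(u,w)+\delta_f(v,w)\bigr)^2 .
\]
This proves the triangle inequality. Under the additional hypothesis the right side is $\delta_f(u,v)^2$, so $\Alt f=0$. The vectors $\tau_{vw}Q_{uw}f$ and $\tau_{uw}Q_{vw}f$ then have sum $Q_{uv}f$ and norms $t\|Q_{uv}f\|$ and $(1-t)\|Q_{uv}f\|$. By the equality case of the Euclidean triangle inequality, they equal $tQ_{uv}f$ and $(1-t)Q_{uv}f$.
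\end{proof}

Closely related constraints on three swap operators are known in quantum information theory; see Eggeling and Werner \cite{EW} and Parekh and Thompson \cite[\S4.3]{PT}.

\begin{proposition}[The inequality and its equality criterion]\label{prop:criterion}
We have $\cK\ge0$. Moreover, with $h:=Q_{xy}f$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cK f=0$ if and only if
\begin{equation}\label{eq:edge}
 \delta_f(u,v)=|p_u-p_v|\,\|h\|\qquad\text{for every edge }\{u,v\}.
\end{equation}
\item If $\cK f=0$, then every $z\in W$ satisfies $\delta_f(x,z)=p_z\|h\|$ and
\begin{equation}\label{eq:local}
 \Alt_{xyz}f=0,\qquad Q_{xz}f=p_z\,\tau_{yz}h,\qquad Q_{yz}f=(1-p_z)\,\tau_{xz}h.
\end{equation}
\item If $\cK f=0$ and $h=0$, then $f$ is fixed by $\fS_V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\phi$ be either $\delta_f(x,\cdot)$ or $\delta_f(y,\cdot)$. By Lemma~\ref{lem:triangle} and \eqref{eq:dirichlet},
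\begin{equation}\label{eq:chain}
 \sum_{\{u,v\}}c_{uv}\,\delta_f(u,v)^2\ge\sum_{\{u,v\}}c_{uv}[\phi(u)-\phi(v)]^2\ge\ceff\|h\|^2 .
\end{equation}
The first expression minus the last is $2\langle f,\cK f\rangle$. Hence $\cK\ge0$, and $\cK f=0$ exactly when these two expressions agree. They do agree if \eqref{eq:edge} holds.

Conversely, let $\cK f=0$. The equality case of \eqref{eq:dirichlet}, for the two choices of $\phi$, gives
\[
 \delta_f(x,\cdot)=\|h\|\,p,\qquad \delta_f(y,\cdot)=\|h\|\,(1-p).
\]
Termwise equality in the first step of \eqref{eq:chain} is now \eqref{eq:edge}, which proves (i). Lemma~\ref{lem:triangle} with $(u,v,w)=(x,y,z)$ and $t=p_z$ proves (ii). If $h=0$, then by \eqref{eq:edge} every edge transposition fixes $f$. These generate $\fS_V$ because $G$ is connected, which proves (iii).
\end{proof}

\section{Two-row rigidity and voltage rigidity}\label{sec:rigidity}

Both forms of rigidity follow from the relations \eqref{eq:local}.

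\subsection{Representations with at least three rows}

\begin{theorem}[Two-row rigidity]\label{thm:two-row}
If $\lambda\vdash n$ has at least three rows, then $\cK$ has trivial kernel on $S^\lambda$.
\end{theorem}

\begin{proof}
Let $f\in S^\lambda$ satisfy $\cK f=0$, and put $h:=Q_{xy}f$. Since $\Alt_{xyz}=(I-\tau_{xz}-\tau_{yz})Q_{xy}$, the first relation in \eqref{eq:local} reads
\[
 h=\tau_{xz}h+\tau_{yz}h\qquad(z\in W).
\]
Using $u,v,z$ for distinct vertices of $W$, we obtain in turn
\begin{align*}
 \Alt_{xyz}h&=2\Alt_{xyz}f=0,\\
 \Alt_{xuz}h&=-\Alt_{xuz}h+\tau_{yz}\Alt_{xuy}h=-\Alt_{xuz}h,\\
 \Alt_{uvz}h&=\tau_{xz}\Alt_{uvx}h+\tau_{yz}\Alt_{uvy}h.
\end{align*}
The second line gives $\Alt_{xuz}h=0$, and likewise $\Alt_{yuz}h=0$. The third line then vanishes too. Thus $\Alt_Th=0$ for every $3$-subset $T$ of $V$.

Given a tableau $t$ of shape $\lambda$, let $T$ consist of three entries of its first column. By \ref{R1},
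\[
 6\langle h,e_t\rangle=\langle h,\Alt_Te_t\rangle=\langle\Alt_Th,e_t\rangle=0 .
\]
The $e_t$ span $S^\lambda$, so $h=0$. By Proposition~\ref{prop:criterion}(iii), $f$ is an invariant vector of a nontrivial irreducible representation, so $f=0$.
\end{proof}

\subsection{Symmetry of the terminal difference}

Call distinct vertices $u,v\in W$ \emph{linked} if $p_u+p_v\ne1$ or $c_{uv}>0$.

\begin{proposition}[Voltage rigidity]\label{prop:symmetry}
If $\cK f=0$, then $h:=Q_{xy}f$ is fixed by $\tau_{uv}$ for all linked $u,v$. Consequently $h$ is fixed by $\Gamma$.
\end{proposition}

\begin{proof}
For distinct $u,v\in W$, the operators $Q_{xu}$ and $Q_{yv}$ commute. Also $Q_{yv}\tau_{yu}=\tau_{yu}Q_{uv}$ and $Q_{xu}\tau_{xv}=\tau_{xv}Q_{uv}$. Hence \eqref{eq:local} gives
\[
 p_u\,\tau_{yu}Q_{uv}h=Q_{yv}Q_{xu}f=Q_{xu}Q_{yv}f=(1-p_v)\,\tau_{xv}Q_{uv}h .
\]
Taking norms, we find that $Q_{uv}h=0$ whenever $p_u+p_v\ne1$.

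Next let $c_{uv}>0$, say with $p_u\le p_v$. If $p_u=p_v$, then $Q_{uv}f=0$ by \eqref{eq:edge}, so $Q_{uv}h=Q_{xy}Q_{uv}f=0$. If $p_u<p_v$, then $p_u>0$, because $p_u$ is a weighted average of the neighboring voltages. By Proposition~\ref{prop:criterion}(i)--(ii), Lemma~\ref{lem:triangle} applies to the triple $(x,v,u)$ with $t=p_u/p_v$. It gives $Q_{xu}f=t\,\tau_{uv}Q_{xv}f$, which by \eqref{eq:local} reads
\[
 p_u\,\tau_{yu}h=p_u\,\tau_{uv}\tau_{yv}h=p_u\,\tau_{yu}\tau_{uv}h .
\]
So $\tau_{uv}h=h$ here as well.

It follows that $h$ is fixed by $\fS_C$ for every set $C\subseteq W$ that is connected by links. In the midpoint case this applies to each $W_i$. In the complementary case it applies to $A$ and to $B$, since $a\ne\frac12$. In the generic case it applies to $W$. Indeed, otherwise $W=A\sqcup B$ with nonempty parts such that $c_{uv}=0$ and $p_u+p_v=1$ for all $u\in A$ and $v\in B$. Then $p$ is constant on each part and the two constants sum to $1$, which is the midpoint or the complementary case.
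\end{proof}

\section{Equality kernel in a particle sector}\label{sec:sector}

Fix $1\le r\le n-1$, and abbreviate $T\sqcup\{u\}$ to $uT$. With the counting inner product on $\RR^{\Omega_r}$,
\begin{equation}\label{eq:coordinates}
 \delta_f(u,v)^2=2\sum_{T\in\binom{V\setminus\{u,v\}}{r-1}}[f(uT)-f(vT)]^2 .
\end{equation}
Define the \emph{terminal difference} of $f\in\RR^{\Omega_r}$ by
\[
 (\partial f)(\xi):=f(x\xi)-f(y\xi),\qquad \xi\in\tbinom W{r-1}.
\]
The function $Q_{xy}f$ equals $\partial f(\xi)$ at $x\xi$, equals $-\partial f(\xi)$ at $y\xi$, and vanishes elsewhere.

\begin{lemma}[Three families of equality vectors]\label{lem:families}
The following functions $f$ on $\Omega_r$ belong to $\ker\cK^{(r)}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item On any graph, $f(\eta):=\sum_{v\in\eta}p_v$. Here $\partial f\equiv-1$.
\item In the midpoint case, for any $\Gamma$-invariant function $g$ on $\binom W{r-1}$, the function $f=f_g$ given by
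\begin{equation}\label{eq:midpoint}
 f_g(x\xi):=\tfrac12g(\xi),\qquad f_g(y\xi):=-\tfrac12g(\xi)\qquad\bigl(\xi\in\tbinom W{r-1}\bigr),
\end{equation}
and $f_g:=0$ elsewhere. Here $\partial f=g$.
\item In the complementary case, for any $\varphi:\{0,\dots,r\}\to\RR$,
\begin{equation}\label{eq:complementary}
 f:=(1-a)F-a\,\tau_{xy}F,\qquad\text{where }F(\eta):=\varphi\bigl(|\eta\cap yB|\bigr).
\end{equation}
Here $\partial f(\xi)=\varphi(j)-\varphi(j+1)$, where $j=|\xi\cap B|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formulas for $\partial f$ are immediate. We verify \eqref{eq:edge}, which is automatic for the pair $\{x,y\}$.

Item (i): By \eqref{eq:coordinates}, $\delta_f(u,v)^2=2\binom{n-2}{r-1}(p_u-p_v)^2$ for all $u,v$.

Item (ii): The transposition of an edge inside $W$ lies in $\Gamma$, so it fixes $f$, as required. For $z\in W$, the differences in \eqref{eq:coordinates} for the pair $(x,z)$ are
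\[
 f(x\xi)-f(z\xi)=\tfrac12g(\xi),\qquad f(xyR)-f(zyR)=\tfrac12g(zR),
\]
where $\xi,R\subseteq W\setminus\{z\}$. Each $(r-1)$-subset of $W$ occurs exactly once as an argument of $g$, so $\delta_f(x,z)=\frac12\delta_f(x,y)$. Since $\tau_{xy}f=-f$, the distance $\delta_f(y,z)$ has the same value.

Item (iii): Again the transposition of an edge inside $W$ lies in $\Gamma$ and fixes $f$. Put $F':=\tau_{xy}F$. Then $Q_{xy}f=Q_{xy}F=-Q_{xy}F'$, so $\delta_f(x,y)=\delta_F(x,y)=\delta_{F'}(x,y)$. For $z\in A$ we have $Q_{xz}F=0$ and $Q_{yz}F'=0$. As $\delta_F$ and $\delta_{F'}$ are pseudometrics, it follows that
\[
 \delta_f(x,z)=a\,\delta_{F'}(x,z)=a\,\delta_f(x,y),\qquad
 \delta_f(y,z)=(1-a)\,\delta_F(y,z)=(1-a)\,\delta_f(x,y).
\]
For $z\in B$ we have instead $Q_{yz}F=0$ and $Q_{xz}F'=0$, which exchanges the factors $a$ and $1-a$.
\end{proof}

\begin{theorem}[Particle-sector kernel]\label{thm:sector}
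For $1\le r\le n-1$, the map $\partial$ sends $\ker\cK^{(r)}$ onto the $\Gamma$-invariant functions on $\binom W{r-1}$, and its kernel there consists of the constants. In particular,
\[
 \dim\ker\cK^{(r)}=1+\beta_{r-1}.
\]
\end{theorem}

\begin{proof}
Constants lie in $\ker\cK^{(r)}$. For $f\in\ker\cK^{(r)}$, the function $\partial f$ is $\Gamma$-invariant by Proposition~\ref{prop:symmetry}. By Proposition~\ref{prop:criterion}(iii), it vanishes exactly when $f$ is constant.

Surjectivity follows from Lemma~\ref{lem:families}. In the generic case the invariant functions are constant, so item (i) suffices. The midpoint case is item (ii). In the complementary case an invariant function depends only on $j=|\xi\cap B|$. Every function of $j$ can be written as $\varphi(j)-\varphi(j+1)$, so item (iii) applies.
\end{proof}

\section{Top-degree kernels and the complete classification}\label{sec:degree}

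\subsection{The kernel in each degree}

The orbit counts are elementary. In the midpoint case, $\beta_s$ counts the integer tuples $(j_1,\dots,j_q)$ with $0\le j_i\le|W_i|$ and sum $s$. For $0\le s\le\frac{|W|}2$, the other two cases give
\begin{equation}\label{eq:beta}
 \beta_s=1+\min\{s,|A|,|B|\}\quad\text{(complementary)},\qquad \beta_s=1\quad\text{(generic)}.
\end{equation}
For the first formula, note that an orbit is specified by the number of points in the smaller of $A$ and $B$, and that the larger has at least $s$ points.

\begin{theorem}[Top-degree kernels]\label{thm:degree}
For $1\le k\le\frac n2$, the map $\partial$ is an isomorphism from $\cE_k$ onto $\cH_{k-1}(W)^\Gamma$, and
\[
 \dim\cE_k=\beta_{k-1}-\beta_{k-2}.
\]
The space $\cE_1$ is spanned by $p-\frac1n\sum_vp_v$. For $k\ge2$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item In the midpoint case, the inverse isomorphism is $g\mapsto f_g$. In particular, $\dim\cE_2=q-1$.
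\item In the complementary case, $\cE_k=\{0\}$ if $k-1>\min\{|A|,|B|\}$. Otherwise $\cE_k$ is the line spanned by \eqref{eq:complementary}, with $r=k$ and
\begin{equation}\label{eq:spherical}
 \varphi(j)=(-1)^j\,(|A|+1-k+j)!\,(|B|+1-j)!,\qquad 0\le j\le k.
\end{equation}
\item In the generic case, $\cE_k=\{0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \ref{R2}, there are isomorphisms of representations of $\fS_V$ and $\fS_W$, respectively,
\[
 \RR^{\Omega_k}\cong\RR^{\Omega_{k-1}}\oplus\cH_k(V),\qquad
 \RR^{\binom W{k-1}}\cong\RR^{\binom W{k-2}}\oplus\cH_{k-1}(W),
\]
where $\RR^{\binom W{-1}}:=\{0\}$. Take the kernel of $\cK$ in the first, using Theorem~\ref{thm:sector} and $\dim\ker\cK^{(0)}=1$. Take $\Gamma$-invariants in the second. This shows that $\cE_k$ and $\cH_{k-1}(W)^\Gamma$ both have dimension $\beta_{k-1}-\beta_{k-2}$.

For $k\ge2$ we have $\partial D=D\partial$, because the term $f(xyR)$ cancels in $(Df)(xR)-(Df)(yR)$. Hence, by Theorem~\ref{thm:sector}, $\partial$ maps $\cE_k$ into $\cH_{k-1}(W)^\Gamma$; for $k=1$ this inclusion is trivial. The map is injective since $\cH_k(V)$ contains no nonzero constant, so it is an isomorphism. The stated dimensions follow from the orbit counts. Lemma~\ref{lem:families}(i) with $r=1$ gives the generator of $\cE_1$, and it remains to identify the vectors in (i) and (ii).

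Item (i): Let $f\in\cE_k$ and $g=\partial f$. Then $f_g=\frac12Q_{xy}f$ lies in $\cH_k(V)$, hence in $\cE_k$ by Lemma~\ref{lem:families}(ii). Since $\partial f_g=\partial f$, we get $f=f_g$.

Item (ii): At a $(k-1)$-set with $j$ points in $yB$, the function $DF$ takes the value
\[
 (|A|+2-k+j)\,\varphi(j)+(|B|+1-j)\,\varphi(j+1),
\]
which is zero by \eqref{eq:spherical}. Thus $F$, and with it $f$, lies in $\cH_k(V)$. So $f\in\cE_k$ by Lemma~\ref{lem:families}(iii). The signs of $\varphi$ alternate, so $\partial f\ne0$ and $f\ne0$.
\end{proof}

\begin{remark}[Comparison of generators]
With \eqref{eq:spherical}, $F$ is the classical spherical vector of $\cH_k(V)$ for the subgroup $\fS_{xA}\times\fS_{yB}$; compare \cite[Chapter~6]{CST}. The resulting $f$ is the generator found in \cite{Chen}. To see this, put $\mu:=|A|-k+2$. Let $h_j$ and $b_j$ be the values of $\partial f$ and of $T\mapsto f(xyT)$ on sets with $j$ points in $B$. Then
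\[
 h_j=(-1)^j(n-k+1)\,(\mu+j-1)!\,(|B|-j)!,\qquad
 b_j=(1-2a)\varphi(j+1)=\frac{(2a-1)(\mu+j)}{n-k+1}\,h_j .
\]
In particular, $(\mu+j)h_j+(|B|-j)h_{j+1}=0$. These are the interface data of \cite[Lemma~5.4 and Theorem~8.3]{Chen}. The formulas used there to recover $f$ from these data are the last two relations of \eqref{eq:local}, written in coordinates.
\end{remark}

\subsection{The exclusion and interchange kernels}

\begin{theorem}[Complete kernels and graph criterion]\label{thm:complete}
Let $1\le r\le n-1$ and $d:=\min(r,n-r)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The exclusion kernel is the orthogonal sum $\ker\cK^{(r)}=\bigoplus_{j=0}^dU_{j\to r}\cE_j$, where $U_{j\to r}\cE_j\cong\cE_j$, and
\[
 \dim\ker\cK^{(r)}=
 \begin{cases}
  1+\beta_{d-1}&\text{in the midpoint case},\\
  2+\min\{d-1,|A|,|B|\}&\text{in the complementary case},\\
  2&\text{in the generic case}.
 \end{cases}
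\]
\item The interchange kernel is the orthogonal sum $\ker\cK^{\mathrm{IP}}\cong\bigoplus_{j=0}^{\lfloor n/2\rfloor}\cE_j\otimes\RR^{d_{(n-j,j)}}$, and
\[
 \dim\ker\cK^{\mathrm{IP}}=n+\sum_{j=2}^{\lfloor n/2\rfloor}\left(\binom nj-\binom n{j-1}\right)(\beta_{j-1}-\beta_{j-2}).
\]
\item In the midpoint case with $q\ge2$, and in the complementary case, $\cE_2\ne\{0\}$. Equality beyond degree one then occurs for the interchange process and in every sector with $d\ge2$. For all other graphs and terminals, $\cK$ has trivial kernel on every $S^\lambda$ except $S^{(n)}$ and $S^{(n-1,1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (i): The maps $U_{j\to r}$ in \eqref{eq:young} are injective on $\cH_j(V)$ and intertwine $\cK^{(j)}$ with $\cK^{(r)}$. This gives the decomposition. Taking complements in $W$ shows that $\beta_{r-1}=\beta_{d-1}$, so the dimensions follow from Theorem~\ref{thm:sector} and \eqref{eq:beta}.

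Item (ii): Decompose the regular representation by \ref{R1}. Theorem~\ref{thm:two-row} removes the partitions with at least three rows. On $S^{(n-j,j)}\cong\cH_j(V)$ the kernel is $\cE_j$, whose dimension is given by Theorem~\ref{thm:degree}. The terms $j=0,1$ contribute $1+(n-1)$.

Item (iii): In the two listed cases $n\ge4$, and $\dim\cE_2$ equals $q-1\ge1$ and $1$, respectively. Otherwise $\Gamma=\fS_W$, so $\dim\cE_k=\beta_{k-1}-\beta_{k-2}=0$ for $2\le k\le\frac n2$. Items (i) and (ii) finish the proof.
\end{proof}

\section*{Statement of AI use}

This paper was written by an AI system, which also found the arguments not attributed above to other sources. No proof relies on a computer calculation.

\end{document}
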